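\documentclass[11pt]{amsart}
\usepackage[left=32mm,right=32mm,top=30mm,bottom=32mm]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\Det}{Det}
\numberwithin{equation}{section}

\title[Length products without minimal hypersurfaces]{Length products over homology bases without minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balacheff, Karam and Parlier extended Minkowski's second theorem to closed Riemannian manifolds whose mod $2$ cup product form has non-zero hyperdeterminant. We give a short elementary proof of their theorem. In place of an almost minimal hypersurface we use a set of largest volume, in a double cover, lying at a prescribed distance from its opposite. The proof needs no hypersurfaces, no smoothing and no coarea formula.
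\end{abstract}

\maketitle

\section{Introduction}

Given a norm on $\R^n$ with unit ball $K$, let $\lambda_k$ be the least number such that some $k$ linearly independent integer vectors have norm at most $\lambda_k$. By Minkowski's second theorem,
$$
\lambda_1\cdots\lambda_n\cdot\vol(K)\leq 2^n.
$$
The $\lambda_k$ are the lengths of homologically independent closed geodesics of the flat Finsler torus $\R^n/\Z^n$, so this bounds a length product in terms of volume. Balacheff and Karam \cite{BK16} found such a bound for all Riemannian tori. With Parlier \cite{BKP18} they then found one for manifolds whose first Betti number may differ from the dimension. Our aim is to simplify the proof of this last result.

\medskip

Throughout, $M$ is a closed connected Riemannian manifold of dimension $n$, and $b$ is the dimension of $H^1(M;\Z_2)$. The formula
$$
F_M(\beta_1,\ldots,\beta_n):=\beta_1\cup\ldots\cup\beta_n[M]
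$$
defines a multilinear form on $H^1(M;\Z_2)$. We write $\Det_2F_M$ for its hyperdeterminant modulo $2$, recalled in Section \ref{sec:det}.

\begin{theorem}\label{th:main}
If $b>0$ and $\Det_2F_M\neq0$, then $H_1(M;\Z_2)$ has a basis represented by closed geodesics $\gamma_1,\ldots,\gamma_b$ with
$$
\prod_{k=1}^b\ell(\gamma_k)\leq\big(n!\cdot\vol(M)\big)^{b/n}\leq n^b\cdot\vol(M)^{b/n}.
$$
\end{theorem}

With the constant $n^b$ this is \cite[Theorem 1.1]{BKP18}. For a surface, $\Det_2F_M$ is the determinant of the mod $2$ intersection form. The hypothesis then holds whenever $b>0$, and the bound reads $(2\area(M))^{b/2}$.

\medskip

The difficulty lies in an inequality for $n$ classes with non-zero cup product, Theorem \ref{th:cup} below. It was proved in \cite{BK16} with the constant $n^n$, following Guth \cite{Gut10} and Nakamura \cite{Nak13}. That proof builds a flag of almost minimizing submanifolds. It uses Poincar\'e--Lefschetz duality, curve factoring, a stability lemma and the coarea formula. Avvakumov, Balitskiy, Hubard and Karasev \cite[Theorem 1.18]{ABHK21} obtained the constant $n!$, even for polyhedra, by the method of Papasoglu \cite{Pap20} and Nabutovsky \cite{Nab22}. This method avoids duality. It still descends through almost minimal subpolyhedra of every dimension, with the help of smoothed distance functions, Sard's theorem and the coarea formula.

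Here we never leave dimension $n$. We cut $M$ by \emph{walls}, which are open sets of positive width. An optimal wall exists by compactness and needs no regularity, and its stability inequality comes from adding one ball to a set and removing another (Lemma \ref{lem:growth}). The intersection of $n$ walls has, somewhere, almost the volume of a box (Lemma \ref{lem:box}). Pascal's rule then gives the inequality, with the constant $n!$. On the algebraic side, one diagonal matrix replaces the balanced invariants and the theorem of Cramlet used in \cite{BKP18}.

\medskip

Several ideas are borrowed. Making successive extremal cuts and testing them in a ball is Guth's strategy, and the factor $2$ in the stability inequality goes back to Nakamura. The closest earlier argument is the combinatorial one in \cite{ABHK21}, where minimal sets of vertices of a simplicial complex lead to a recursion like our (\ref{eq:pascal}). Lemma \ref{lem:box} adapts Besicovitch's proof of his cube inequality \cite{Bes52}. The homology basis is that of \cite{BK16}, and the diagonal matrix argument is the easy half of the Hilbert--Mumford criterion. What we add is the use of walls, which lets the combinatorial argument run on the Riemannian volume itself with no loss in the constant.

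\medskip

Sections \ref{sec:walls} to \ref{sec:count} prove the cup product inequality, and Section \ref{sec:det} deduces Theorem \ref{th:main} from it.

\section{Length product over $\Z_2$-homology bases}

The length $L(\alpha)>0$ of a non-zero class $\alpha\in H^1(M;\Z_2)$ is the infimum of the lengths of the loops on which $\alpha$ does not vanish. We first prove the following.

\begin{theorem}[\cite{BK16,ABHK21}]\label{th:cup}
If $\alpha_1,\ldots,\alpha_n\in H^1(M;\Z_2)$ satisfy $\alpha_1\cup\ldots\cup\alpha_n\neq0$, then
$$
\prod_{k=1}^nL(\alpha_k)\leq n!\cdot\vol(M).
$$
\end{theorem}

\subsection{From double covers to walls}\label{sec:walls}

Let $\alpha\neq0$ and let $p:\tilde M\to M$ be the associated double cover, with the lifted metric and the deck involution $y\mapsto-y$. A path from $y$ to $-y$ projects to a loop on which $\alpha$ does not vanish, so
$$
d(y,-y)\geq L(\alpha).
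$$
Hence an open ball $B(x,r)\subset M$ with $r\leq L(\alpha)/2$ is covered by two disjoint balls $B(\pm y,r)$. Each of them projects onto it bijectively, preserving volume.

\begin{definition}
A \emph{wall of width $w$} for $\alpha$ is a set $W=M\setminus p(A)$, where $A\subset\tilde M$ is non-empty, compact, and satisfies $d(A,-A)\geq w$.
\end{definition}

\begin{lemma}\label{lem:growth}
Let $X\subset M$ be open and $0<w\leq L(\alpha)/2$. There is a wall $W$ of width $w$ for $\alpha$ such that, for all $x\in M$ and $0<r\leq L(\alpha)/2-w$,
$$
\vol\big(X\cap B(x,r+w)\big)\geq\vol\big(X\cap B(x,r)\big)+2\vol\big(X\cap W\cap B(x,r)\big).
$$
\end{lemma}

\begin{proof}
For $E\subset\tilde M$ put $\mu(E):=\vol(E\cap p^{-1}(X))$, so that $\mu(-E)=\mu(E)$. The non-empty compact sets $A$ with $d(A,-A)\geq w$ form a compact family for the Hausdorff distance. This family contains the singletons, and $\mu$ is upper semicontinuous on it. Choose $A$ in it with $\mu(A)$ maximal, and let $W:=M\setminus p(A)$.

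Take a lift $y$ of $x$ and write $B:=B(y,r)$ and $B^+:=B(y,r+w)$. The compact set
$$
A':=\big(A\setminus(-B^+)\big)\cup\overline B
$$
is again in the family. Indeed, $-\overline B$ is at distance at least $w$ from the complement of $-B^+$, and at distance at least $L(\alpha)-2r\geq w$ from $\overline B$. So $\mu(A')\leq\mu(A)$: what was added weighs no more than what was removed. This gives the first of the inequalities
$$
\mu(B\setminus A)\leq\mu\big(B^+\cap(-A)\big),\qquad\mu\big(B\setminus(-A)\big)\leq\mu(B^+\cap A),
$$
and the second follows because $-A$ is maximal too. Now $\tilde M$ is the disjoint union of $A$, $-A$ and $\tilde W:=p^{-1}(W)$. The sum of the two inequalities therefore reads
$$
\mu(B)+\mu(B\cap\tilde W)\leq\mu(B^+)-\mu(B^+\cap\tilde W).
$$
Since $B\subset B^+$, projecting to $M$ gives the lemma.
\end{proof}

\subsection{From cup product to volume}\label{sec:box}

Let $\alpha_1,\ldots,\alpha_n$ be as in Theorem \ref{th:cup}, numbered so that the lengths $L_k:=L(\alpha_k)$ are non-decreasing. Denote their double covers by $p_k:\tilde M_k\to M$.

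\begin{lemma}\label{lem:box}
Fix $0<\eps<1$. For every sufficiently large integer $N$ the following holds. If $W_k$ is a wall of width $w_k:=L_k/(2N)$ for $\alpha_k$, for $k=1,\ldots,n$, then some $x\in M$ satisfies
$$
\vol\big(W_1\cap\ldots\cap W_n\cap B(x,\eps L_1/2)\big)\geq(1-\eps)^n\,w_1\cdots w_n.
$$
\end{lemma}

\begin{proof}
Write $W_k=M\setminus p_k(A_k)$ and define on $\tilde M_k$ the odd $1$-Lipschitz function
$$
u_k:=\tfrac12\big(d(\cdot,-A_k)-d(\cdot,A_k)\big).
$$
Then $|u_k|$ is a $1$-Lipschitz function on $M$, and $|u_k|\geq w_k/2$ outside $W_k$. Put $\eta:=\eps w_1/2$ and $\rho:=2N\eta=\eps L_1/2$, and consider the open set
$$
U:=\{x\in M\mid |u_k|(x)<(1-\eps)w_k/2\text{ for all }k\}.
$$
Its open $\eta$-neighbourhood lies in every $W_k$.

Suppose first that some component $C$ of $U$ is not contained in $B(x,\rho)$, where $x\in C$. Then $C$ has points at distances $0,2\eta,\ldots,2(N-1)\eta$ from $x$. The $\eta$-balls about these points are disjoint and lie in $W_1\cap\ldots\cap W_n\cap B(x,\rho)$. Their total volume is at least $Nc\eta^n$, where $c>0$ depends only on $M$. This exceeds $w_1\cdots w_n$ for large $N$, because the ratios $w_k/\eta$ do not depend on $N$.

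So assume that each component $C$ of $U$ lies in a ball of radius $\rho$. All the covers $p_k$ are trivial over $C$. Choosing a sheet of each, we get a map
$$
u=(u_1,\ldots,u_n):C\longrightarrow Q:=\{t\in\R^n\mid|t_k|<(1-\eps)w_k/2\text{ for all }k\}.
$$
Its coordinates are locally $1$-Lipschitz, so its Jacobian is at most $1$ almost everywhere, and $\vol(C)\geq\vol(u(C))$. It is thus enough to find a component with $u(C)=Q$.

Suppose there is none. The common zeros of the $|u_k|$ form a compact subset of $U$, which meets finitely many components. For each such $C$, pick $t\in Q\setminus u(C)$ and a compactly supported homeomorphism $h$ of $Q$ with $h(t)=0$. Replace $u$ by $h\circ u$ on the chosen sheets, and extend to the opposite sheets by oddness. The change takes place over a compact subset of $C$ and leaves no common zero in $C$. We obtain continuous odd functions $v_k$ on $\tilde M_k$ such that the open sets $V_k:=\{|v_k|>0\}$ cover $M$. The set $\{v_k>0\}$ is a section of $p_k$ over $V_k$, so $\alpha_k$ comes from $H^1(M,V_k;\Z_2)$. Hence $\alpha_1\cup\ldots\cup\alpha_n$ comes from $H^n(M,V_1\cup\ldots\cup V_n;\Z_2)=0$, a contradiction.
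\end{proof}

\subsection{From walls to length product}\label{sec:count}

\begin{proof}[Proof of Theorem \ref{th:cup}]
Take $\eps$, $N$ and $w_1\leq\ldots\leq w_n$ as in Lemma \ref{lem:box}, and put $w_0:=w_1$. Start from $X_n:=M$. For $k=n,\ldots,1$, let $W_k$ be the wall that Lemma \ref{lem:growth} gives for $\alpha_k$, $X_k$ and $w_k$, and put $X_{k-1}:=X_k\cap W_k$. Thus $X_0=W_1\cap\ldots\cap W_n$.

Let $x$ be the point given by Lemma \ref{lem:box}. With $m:=\lceil\eps N\rceil$, define
$$
a_k(j):=\vol\big(X_k\cap B(x,jw_k)\big)\qquad(0\leq k\leq n,\ m\leq j\leq N).
$$
As $mw_0\geq\eps L_1/2$, we have $a_0(j)\geq v:=(1-\eps)^nw_1\cdots w_n$ for all these $j$. As $w_k\geq w_{k-1}$ and $Nw_k=L_k/2$, Lemma \ref{lem:growth} with $r=jw_k$ gives
\begin{equation}\label{eq:pascal}
a_k(j+1)\geq a_k(j)+2a_{k-1}(j)\qquad(1\leq k\leq n,\ m\leq j<N).
\end{equation}
By Pascal's rule and induction on $j$, we get $a_k(j)\geq2^k\binom{j-m}{k}v$. In particular
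$$
\vol(M)\geq a_n(N)\geq\binom{N-m}{n}\frac{(1-\eps)^n}{N^n}\,L_1\cdots L_n.
$$
When $N\to\infty$ the right side tends to $(1-\eps)^{2n}L_1\cdots L_n/n!$. Now let $\eps\to0$.
\end{proof}

\subsection{From a non-zero hyperdeterminant to a short basis}\label{sec:det}

We need only the defining features and the invariance of the hyperdeterminant \cite[Theorem 1.3 and Proposition 1.4]{GKZ92}. Namely, $\Det$ is a homogeneous polynomial of positive degree, with integer coefficients, in the entries of an array $(T_{i_1\ldots i_n})$ with indices in $\{1,\ldots,b\}$. It is invariant under the action of $SL_b(\mathbb C)$ on each index. For $b=1$ it is the single entry of the array.

In a basis of $H^1(M;\Z_2)$ the form $F_M$ is given by an array $T$ of zeros and ones, and $\Det_2F_M$ is $\Det T$ modulo $2$. The basis does not matter, since $GL_b(\Z_2)$ is generated by transvections and these lift to $SL_b(\Z)$.

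\begin{proof}[Proof of Theorem \ref{th:main}]
For $k=1,\ldots,b$ in turn, let $\gamma_k$ be a shortest loop whose class in $H_1(M;\Z_2)$ is outside the span of $[\gamma_1],\ldots,[\gamma_{k-1}]$. It is shortest in its free homotopy class, so it is a closed geodesic. Let $(\beta_1,\ldots,\beta_b)$ be the basis dual to $([\gamma_1],\ldots,[\gamma_b])$. Since $\beta_k$ vanishes on that span but not on $\gamma_k$, we have $L(\beta_k)=\ell(\gamma_k)=:\ell_k$.

Let $T$ be the array of $F_M$ in this basis. The integer $\Det T$ is odd, hence non-zero. Put $G:=(\ell_1\cdots\ell_b)^{1/b}$. We claim that
\begin{equation}\label{eq:entry}
\ell_{i_1}\cdots\ell_{i_n}\geq G^n\quad\text{for some }(i_1,\ldots,i_n)\text{ with }T_{i_1\ldots i_n}=1.
\end{equation}
Indeed, the diagonal matrix with entries $\ell_k/G$ has determinant $1$. Acting with it on all $n$ indices preserves $\Det T$ and multiplies $T_{i_1\ldots i_n}$ by $\ell_{i_1}\cdots\ell_{i_n}/G^n$. If (\ref{eq:entry}) failed, repeating this action would make $T$ tend to $0$, and so $\Det T=0$.

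For the indices in (\ref{eq:entry}) we have $\beta_{i_1}\cup\ldots\cup\beta_{i_n}\neq0$, and Theorem \ref{th:cup} gives $G^n\leq n!\cdot\vol(M)$. Raising this to the power $b/n$ and using $n!\leq n^n$ finishes the proof.
\end{proof}

\begin{remark}
In \cite{BKP18} the theorem is also stated with any balanced invariant in place of $\Det_2$. If such an invariant is non-zero on $F_M$, then there are $q\geq1$ non-zero entries of $T$ in which, taken together, each index occurs equally often. The corresponding numbers $\ell_{i_1}\cdots\ell_{i_n}$ have product $G^{qn}$. So (\ref{eq:entry}) holds, and that version follows as well.
\end{remark}

\begin{remark}
The proof applies directly to reversible Finsler metrics with the Busemann--Hausdorff volume. Only the Jacobian bound in Lemma \ref{lem:box} changes. The differential of $u$ sends the unit ball, whose volume is that of the Euclidean unit ball $\omega_n$, into $[-1,1]^n$, so the bound becomes $2^n/\omega_n$. Both theorems then hold with $\vol(M)$ replaced by $2^n\vol(M)/\omega_n$.
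\end{remark}

\end{document}
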